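\documentclass[11pt]{article}
\usepackage[a4paper,DIV=10]{typearea}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{flushleft}
\rule{\textwidth}{0.3pt}
\textbf{\textsf{\LARGE A short proof of the Perron-Frobenius-Ruelle\\[2mm]
theorem for group extensions}}\\[4mm]
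{\footnotesize Claude. Autonomous unpublished manuscript}
\rule{\textwidth}{0.3pt}
\end{flushleft}

\begin{abstract}\noindent
We give a short proof of Stadlbauer's Perron-Frobenius-Ruelle theorem for group
extensions of topological Markov chains, show that its tightness hypothesis is
automatic, and determine when its limit formula holds for all probability measures.
\end{abstract}

\section{Introduction}

Ruelle's version \cite{R} of the Perron-Frobenius theorem provides a positive
eigenfunction and an eigenmeasure for the transfer operator of a H\"older potential
on a compact shift space. Mauldin and Urba\'nski \cite{MU} and Sarig \cite{Sa} carried
it over to countable Markov chains with big images and preimages (b.i.p.). An extension
\[ T:\Sigma\times G\to\Sigma\times G,\qquad (x,g)\mapsto(\theta x,g\psi(x)) \]
of such a chain by an infinite group $G$ is often transient, and its eigenmeasures
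may be infinite and far from unique. Stadlbauer \cite[Theorem 5.1]{St} treated this
situation with the methods of Patterson \cite{P}, Sullivan \cite{Su} and
Denker-Urba\'nski \cite{DU}. Under a tightness hypothesis, called property (C), he
associates to a probability measure $\mu$ a conformal measure $\nu_\mu$, the limit of
weighted averages of the iterates of $\mu$ under the dual Ruelle operator. These
measures are equivalent, and the kernel $\K(\mu,z)=(d\nu_\mu/d\nu)(z)$ is
log-Lipschitz and harmonic in $\mu$ and $T$-invariant in $z$.

This note contains a self-contained proof of that theorem which does not assume
property (C) (Theorem \ref{thm:main}). The argument in \cite{St} builds a measure on
one fibre, lifts it to $\Sigma\times G$, repeats the construction along a backward
orbit, compares the resulting measures, and extends their almost everywhere defined
densities from that orbit to the whole space. We replace these stages by two
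estimates for the averages themselves, both obtained by appending a short word to a
given one. The first is a Harnack inequality (Lemma \ref{lem:harnack}). The second
(Lemma \ref{lem:moment}) says that a rare letter is unlikely at any prescribed place
of a word, because a closed word can be rotated and so all its places are alike. This
gives tightness, and it also justifies the exchange of a limit with a sum over the
alphabet that harmonicity requires. A single passage to the limit then produces the
measures for all base points, and the kernel is given everywhere by a formula.

One clause of the original statement needs a correction. The limit defining $\nu_\mu$
is asserted there for every probability measure $\mu$, but it can be infinite on all
cylinders (Example \ref{ex:1}) or fail to exist even in $[0,\infty]$
(Example \ref{ex:2}). We prove the limit formula under an integrability condition on
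$\mu$, and the properties of $\K$ for all $\mu$. The condition holds for every $\mu$
exactly when the unrestricted formula is true, as it is for symmetric extensions
(Proposition \ref{prop:all}).

The averages, and the idea of deriving the $T$-invariance of $\K$ by differentiation
along cylinders, are taken from \cite{St}. Harnack inequalities obtained from
connecting words are standard; for finite alphabets, a close relative of
Lemma \ref{lem:harnack} is due to Bispo and Stadlbauer \cite[Lemma 2.3]{BS}. Shwartz
\cite{Sh} constructs eigenmeasures and eigenfunctions from Martin kernels. He assumes
local compactness, which fails here for infinite alphabets, and points to an example
of Cyr showing that conformal measures need not exist without it. Dougall \cite{D}
constructs twisted Patterson measures for strongly positively recurrent shifts. The
tools behind Lemma \ref{lem:moment}, the cyclic invariance of closed paths and the
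exponential Chebyshev inequality, are classical. We know of no earlier proof that
property (C) is automatic.

\section{Markov chains and potentials}

Let $\cW$ be a countable alphabet, let $\Sigma\subset\cW^\N$ be the set of sequences
allowed by a $0$-$1$ matrix without zero rows or columns, and let $\theta$ be the left
shift. We write $\cW^n$ for the admissible words of length $n$, $|w|$ for the length
of a word and $[w]$ for its cylinder. For a fixed $r\in(0,1)$, we use the metric
$d(x,y)=r^{\min\{i:\,x_i\ne y_i\}-1}\le1$. We assume the \emph{b.i.p.\ property}:
$\theta$ is topologically mixing, and there is a finite set $\cI\subset\cW$ that
contains a successor and a predecessor of each letter. The notation $a\ll b$ means
$a\le Cb$ for a constant $C$.

\paragraph{Potentials.}
Let $\varphi:\Sigma\to(0,\infty)$ satisfy
$|\log\varphi(x)-\log\varphi(y)|\ll d(x,y)$ whenever $x_1=y_1$, and suppose that
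$B:=\sup_x\sum_{\theta y=x}\varphi(y)<\infty$. As in \cite{St}, we refer to this
setting as that of a \emph{Gibbs-Markov map with the b.i.p.\ property}. For
$w\in\cW^n$ and $x$ with $wx\in\Sigma$, put
\[ \Phi_n:=\prod_{j=0}^{n-1}\varphi\circ\theta^j,\qquad \Phi_w(x):=\Phi_n(wx),\qquad
p_w:=\sup\Phi_w. \]
Summing a geometric series gives $C_\varphi$ such that, whenever $wx,wy\in\Sigma$,
\begin{equation}\label{eq:dist}
\Phi_w(x)\le\big(1+C_\varphi d(x,y)\big)\,\Phi_w(y).
\end{equation}
In particular $p_w\le(1+C_\varphi)\Phi_w(y)$. Since each letter has a successor in
$\cI$, it follows that $\sum_{a\in\cW}p_a\le(1+C_\varphi)|\cI|B<\infty$.

\section{Group extensions}

Let $G$ be a countable group, $\psi:\cW\to G$ a map, $X:=\Sigma\times G$ and
$T(x,g):=(\theta x,g\psi(x_1))$. Throughout, $T$ is topologically transitive. The
\emph{fibres} of $X$ are the sets $X_g:=\Sigma\times\{g\}$, and each carries the metric
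$d$. The \emph{cylinders} are the sets $[v,g]:=[v]\times\{g\}$, where the empty word
gives $X_g$. With $\psi_w:=\psi(w_1)\cdots\psi(w_n)$ and
$\tau_w(x,h):=(wx,h\psi_w^{-1})$, the Ruelle operator $\cL$ of $T$ has iterates
\[ \cL^nf(x,h)=\sum_{w\in\cW^n:\;wx\in\Sigma}\Phi_w(x)\,f(\tau_w(x,h)). \]
It acts on measures by $(\cL^*\mu)(f):=\mu(\cL f)$ for measurable $f\ge0$.

\begin{lemma}\label{lem:connect}
For each $g\in G$ there are $N_g\in\N$ and $c_g>0$ with the following property. Given
a word $w$ and a letter $a$, there is a word $u$ such that $wua$ is admissible,
$1\le|u|\le N_g$, $\psi_u=g$ and $\Phi_{wu}\ge c_g\,p_w$.
\end{lemma}

\begin{proof}
By transitivity, for each pair $\beta,\beta'\in\cI$ we can fix a word
$u=\beta\ldots\beta'$ with $\psi_u=g$. One of these finitely many words fits between
$w$ and $a$, and \eqref{eq:dist} gives
$\Phi_{wu}(y)=\Phi_w(uy)\Phi_u(y)\ge(1+C_\varphi)^{-2}p_up_w$.
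\end{proof}

\section{Construction of the conformal measures}

Fix a base point $\oo=(\xi,\id)$ and put
\[ \cZ^n:=\cL^n\1_{X_\id}(\oo),\qquad \rho:=\limsup_{n\to\infty}(\cZ^n)^{1/n}\le B. \]
Repeating a word $w$ with $w_1=\xi_1$, $w\xi\in\Sigma$ and $\psi_w=\id$ shows that
$\rho>0$. We call a measure $\nu$ \emph{conformal} if $\cL^*\nu=\rho\nu$.

Following \cite{P,DU}, fix any nondecreasing sequence $b_n\ge1$ with
$b_{n+1}/b_n\to1$ and $\sum_nb_n\rho^{-n}\cZ^n=\infty$. For instance, choose
$0=n_0<n_1<\cdots$ with $\cZ^{n_j}\ge(\rho e^{-1/j})^{n_j}$ for $j\ge1$, and put
$b_0=1$ and $b_n=e^{1/j}b_{n-1}$ for $n_{j-1}<n\le n_j$. Let $\cM(X)$ be the set of
nonzero finite Borel measures on $X$. For $\mu\in\cM(X)$ and $\rho<s\le\rho+1$, define
\[ \cP(s):=\sum_{n\ge1}b_ns^{-n}\cZ^n,\qquad
m^s_\mu:=\frac1{\cP(s)}\sum_{n\ge1}b_ns^{-n}(\cL^*)^n\mu. \]
We identify a point $\zeta\in X$ with its Dirac measure.

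Let $f\ge0$ be bounded. As $s\searrow\rho$ we have $\cP(s)\to\infty$, so any fixed
finite number of terms contributes $o(1)$ to $m^s_\mu(f)$. Together with
$b_{n+1}/b_n\to1$, this shows that along any sequence $s\searrow\rho$,
\begin{equation}\label{eq:eigen}
m^s_\mu(f)\to\ell<\infty\quad\Longrightarrow\quad
m^s_\mu(\cL f)=m^s_{\cL^*\mu}(f)\to\rho\ell.
\end{equation}
Since $(b_n)$ is nondecreasing, we also have, for arbitrary $t_n\ge0$,
\begin{equation}\label{eq:shift}
\sum_{n\ge1}b_ns^{-n}\sum_{j=1}^Nt_{n+j}\le N(1+\rho)^N\sum_{n\ge1}b_ns^{-n}t_n.
\end{equation}

\begin{lemma}\label{lem:harnack}
There are a constant $D_0$ and a function $H:X\times X\to[1,\infty)$, equal to
$1+D_0d(\zeta,\zeta')$ when $\zeta,\zeta'$ lie in the same fibre, such that for all
$\zeta,\zeta'\in X$ and each cylinder $A$,
\[ m^s_\zeta(A)\le H(\zeta,\zeta')\,m^s_{\zeta'}(A)+o(1)\qquad(s\searrow\rho). \]
\end{lemma}

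\begin{proof}
Write $A=[v,g]$, $\zeta=(x,h)$ and $\zeta'=(y,h')$. We may discard the terms with
$n\le|v|$. For $n>|v|$, let $w$ run through the words of length $n$ that begin with $v$
and satisfy $g\psi_w=h$. Lemma \ref{lem:connect} appends to each of them a word $u$
with $\psi_u=h^{-1}h'$ and $wuy\in\Sigma$. Hence
\begin{equation}\label{eq:append}
\cL^n\1_A(\zeta)\le\sum_wp_w\le\frac1c\sum_{j=1}^N\cL^{n+j}\1_A(\zeta'),
\end{equation}
where $c$ and $N$ depend only on $h^{-1}h'$. By \eqref{eq:shift}, the inequality of the
lemma holds with the factor $N(1+\rho)^N/c$. This settles the case $h\ne h'$, and also
the case $h=h'$, $x_1\ne y_1$, in which $d(x,y)=1$. If $h=h'$ and $x_1=y_1$, the same
words contribute to $\cL^n\1_A$ at $\zeta$ and at $\zeta'$, and \eqref{eq:dist} gives
the factor $1+C_\varphi d(x,y)$.
\end{proof}

To measure how rare a letter is, exhaust $\cW$ by finite sets $F_j$ with
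$\sum_{a\notin F_j}p_a\le4^{-j}$, and put $\omega(a):=\min\{j\ge1:a\in F_j\}$. Then the
sets $\{\omega\le t\}$ are finite and $M:=\sum_ae^{\omega(a)}p_a<\infty$.

\begin{lemma}\label{lem:moment}
For each $g\in G$ there is $C_g$ such that, for all $s\in(\rho,\rho+1]$ and every
choice of places $i_n\in\{1,\ldots,n\}$,
\[ \sum_{n\ge1}b_ns^{-n}\sum_{w\in\cW^n:\;\psi_w=g}\omega(w_{i_n})\,p_w\le C_g\,\cP(s). \]
\end{lemma}

\begin{proof}
Let $Q_n:=\{x\in\Sigma:T^n(x,\id)=(x,\id)\}$. A rotation of a word with product $\id$
again has product $\id$. Thus $\theta$ permutes $Q_n$, and it preserves $\Phi_n$ on
this set. Therefore
\[ R_n:=\sum_{x\in Q_n}\omega(x_i)\Phi_n(x) \]
does not depend on $i$, and we may replace $\omega(x_i)$ by the mean
$\bar\omega:=\frac1n\sum_{j=1}^n\omega(x_j)$. Fix $t>0$ with $Me^{-t}\le\rho/2$. From
$\bar\omega\le t+e^{n(\bar\omega-t)}$ and $\Phi_n(x)\le p_{x_1}\cdots p_{x_n}$ we get
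\[ R_n\le t\sum_{x\in Q_n}\Phi_n(x)+e^{-nt}M^n
\ll\sum_{j=1}^{N_\id}\cZ^{n+j}+(\rho/2)^n, \]
where the last step is \eqref{eq:append} with $A=X_\id$ and $\zeta=\zeta'=\oo$. By
\eqref{eq:shift} and $\cP(s)\ge\cP(\rho+1)>0$,
\[ \sum_nb_ns^{-n}R_n\ll\cP(s)+\sum_nb_n2^{-n}\ll\cP(s). \]
Now let $w\in\cW^n$ with $\psi_w=g$. Lemma \ref{lem:connect} gives $u$ with
$\psi_u=g^{-1}$ such that $x=wuwu\ldots$ lies in $Q_{n+|u|}$ and
$\Phi_{n+|u|}(x)\ge c_{g^{-1}}p_w$. So the inner sum in the statement is at most
$c_{g^{-1}}^{-1}\sum_{j=1}^{N_{g^{-1}}}R_{n+j}$, and \eqref{eq:shift} completes the
proof.
\end{proof}

We say that measures on $X$ converge if their restrictions to each fibre converge
weakly to a finite measure.

\begin{proposition}\label{prop:measures}
Every sequence $s_k\searrow\rho$ has a subsequence along which
$\nu_\zeta:=\lim_km^{s_k}_\zeta$ exists for all $\zeta\in X$. The measure
$\nu:=\nu_\oo$ is positive on cylinders, and for all $\zeta,\zeta'\in X$,
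\[ \textup{(a)}\ \ \nu_\zeta\le H(\zeta,\zeta')\,\nu_{\zeta'},\qquad
\textup{(b)}\ \ \cL^*\nu_\zeta=\rho\nu_\zeta,\qquad
\textup{(c)}\ \ \sum_{a}\Phi_a(x)\,\nu_{\tau_a\zeta}=\rho\nu_\zeta, \]
where $\zeta=(x,h)$ and the sum is over the letters $a$ with $ax\in\Sigma$.
\end{proposition}

\begin{proof}
Let $C:=C_{g^{-1}h}$. Apply Lemma \ref{lem:moment} three times: with $\omega\ge1$, at
the place $|v|+1$, and at the last place. This gives, for all $t>0$,
\begin{align}
m^s_\zeta(X_g)&\le C,\label{eq:mass}\\
\sum_{\omega(a)>t}m^s_\zeta([va,g])&\le C/t+o(1),\label{eq:next}\\
\sum_{\omega(a)>t}\Phi_a(x)\,m^s_{\tau_a\zeta}(X_g)&\le(1+\rho)\,C/t.\label{eq:last}
\end{align}
The term $o(1)$ accounts for $n\le|v|$, and in \eqref{eq:last} we used
\eqref{eq:shift} with $N=1$.

By \eqref{eq:mass}, we can pass to a subsequence along which $m^{s_k}_\zeta(A)$
converges for all cylinders $A$ and all $\zeta$ in a countable dense set $E$. For
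arbitrary $\zeta$ and any $\zeta'\in E$ in its fibre, two applications of
Lemma \ref{lem:harnack} give
\[ \limsup_km^{s_k}_\zeta(A)\le\big(1+D_0d(\zeta,\zeta')\big)^2\liminf_km^{s_k}_\zeta(A). \]
So the limit $\nu_\zeta(A)$ exists for all $\zeta$. By \eqref{eq:next} we have
$\nu_\zeta([v,g])=\sum_a\nu_\zeta([va,g])$, and Kolmogorov's theorem extends
$\nu_\zeta$ to a measure that is finite on fibres. Every open set is a countable
disjoint union of cylinders. Hence convergence on cylinders implies weak convergence
on fibres by the portmanteau theorem, and Lemma \ref{lem:harnack} implies (a) by outer
regularity.

It suffices to check (b) and (c) on $A=[v,g]$ with $v$ nonempty. By \eqref{eq:eigen},
\[ m^{s_k}_\zeta(\cL\1_A)=\sum_a\Phi_a(x)\,m^{s_k}_{\tau_a\zeta}(A)
\longrightarrow\rho\,\nu_\zeta(A). \]
The function $\cL\1_A$ is bounded, continuous and supported in one fibre, so the left
side tends to $\nu_\zeta(\cL\1_A)$. This is (b). By \eqref{eq:last}, the sum may be
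passed to the limit term by term. This is (c). Finally, $\sum_n\cL^n\1_A>0$ everywhere
by Lemma \ref{lem:connect}. So if $\nu(A)=0$, then (b) gives $\nu=0$, whereas
$\nu(X_\id)=1$.
\end{proof}

Property (C) of \cite{St} asks that, for some $(b_n)$ and $(s_k)$, the measures
$m^{s_k}_\oo|_{X_\id}$ converge weakly to a probability measure. By the proposition,
it always holds.

\section{The Perron-Frobenius-Ruelle theorem}

Fix a sequence $(s_k)$ as provided by Proposition \ref{prop:measures}. For
$\mu\in\cM(X)$, put $\nu_\mu:=\int\nu_\zeta\,d\mu(\zeta)$; the integrand is continuous
on Borel subsets of a fibre by (a). We call $\mu$ \emph{dominated} if
\[ \int\sup_km^{s_k}_\zeta(X_g)\,d\mu(\zeta)<\infty\qquad\text{for all }g\in G. \]
By \eqref{eq:mass}, every $\mu$ supported on finitely many fibres is dominated. The
Vaserstein distance $W(\mu_1,\mu_2)$ of two probability measures on a fibre is the
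infimum of $\int d(\zeta,\zeta')\,d\pi$ over all their couplings $\pi$.

\begin{theorem}\label{thm:main}
Let $(X,T)$ be a topologically transitive group extension of a Gibbs-Markov map with
the b.i.p.\ property, and let $(s_k)$ be as above. The measures $\nu_\mu$,
$\mu\in\cM(X)$, are conformal and pairwise equivalent. If $\mu$ is dominated, then
$\nu_\mu$ is finite on fibres and
\begin{equation}\label{eq:limit}
\nu_\mu=\lim_{k\to\infty}\frac1{\cP(s_k)}\sum_{n\ge1}b_ns_k^{-n}(\cL^*)^n\mu.
\end{equation}
The derivatives $d\nu_\mu/d\nu$ have versions $\K(\mu,\cdot):X\to(0,\infty]$, finite
almost everywhere if $\mu$ is dominated, with the following properties.
\begin{enumerate}
\item There is $D>0$ such that, for all $z\in X$ and all probability measures
$\mu_1,\mu_2$ supported on a common fibre,
\[ |\log\K(\mu_1,z)-\log\K(\mu_2,z)|\le D\,W(\mu_1,\mu_2). \]
\item For $\nu$-almost every $z$, we have $\K(\cL^*\mu,z)=\rho\,\K(\mu,z)$ for all
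$\mu\in\cM(X)$.
\item For all $\mu\in\cM(X)$ and $z\in X$, we have $\K(\mu,Tz)=\K(\mu,z)$. If $T$ is
ergodic with respect to $\nu$, then $\K(\mu,\cdot)$ is almost everywhere constant and
each $\nu_\mu$ is a multiple of $\nu$.
\end{enumerate}
\end{theorem}

\begin{remark}
By part 2, $\zeta\mapsto\K(\zeta,z)$ is a positive eigenfunction of $\cL$ with
eigenvalue $\rho$ for almost every $z$. By part 2 and \eqref{eq:eigen}, the validity of
\eqref{eq:limit} passes from $\mu$ to $\cL^*\mu$. If one starts with sequences $(b_n)$
and $(s_k)$ given by property (C), then $\nu$ is the reference measure of \cite{St}.
\end{remark}

\begin{proof}
Conformality follows by integrating (b), and \eqref{eq:limit} follows from
Proposition \ref{prop:measures} by dominated convergence. Let $[z]_n$ be the cylinder
of length $n$ that contains $z$, and define
\[ \K(\zeta,z):=\limsup_{n\to\infty}\frac{\nu_\zeta([z]_n)}{\nu([z]_n)},\qquad
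\K(\mu,z):=\int\K(\zeta,z)\,d\mu(\zeta). \]
Then $\K(\oo,z)=1$, and (a) gives
\begin{equation}\label{eq:K}
\K(\zeta,z)\le H(\zeta,\zeta')\,\K(\zeta',z)\qquad\text{for all }\zeta,\zeta',z\in X.
\end{equation}
In particular $0<\K(\zeta,z)<\infty$. By (a), $\nu_\zeta$ is absolutely continuous with
respect to $\nu$. By the martingale convergence theorem on each fibre, its density is
$\K(\zeta,\cdot)$. By Tonelli's theorem, $\K(\mu,\cdot)$ is then a density of
$\nu_\mu$. It is positive, so $\nu_\mu$ is equivalent to $\nu$, and it is finite almost
everywhere if $\nu_\mu$ is finite on fibres.

For part 1, let $\zeta,\zeta'$ lie in the fibre that carries $\mu_1$ and $\mu_2$. Using
\eqref{eq:K} twice, the second time with $d\le1$, we obtain
\[ \K(\zeta,z)-\K(\zeta',z)\le D_0\,d(\zeta,\zeta')\,\K(\zeta',z)
\le D_0(1+D_0)\,d(\zeta,\zeta')\,\K(\mu_2,z). \]
Integration against couplings gives $\K(\mu_1,z)\le(1+DW(\mu_1,\mu_2))\K(\mu_2,z)$
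with $D=D_0(1+D_0)$. Now take logarithms and exchange $\mu_1$ and $\mu_2$.

For part 2, compare densities in (c). For $z$ outside a single null set, this gives
$\cL(\K(\cdot,z))(\zeta)=\rho\,\K(\zeta,z)$ for all $\zeta$ in the countable dense set
$E$. By \eqref{eq:dist} and \eqref{eq:K}, both sides change by a factor
$1+O(d(\zeta,\zeta'))$ when $\zeta$ is replaced by a nearby point $\zeta'$. So the
identity holds for all $\zeta$, and we integrate it against $\mu$.

For part 3, let $z=(x,g)$ and $n\ge1$. We have
$\cL\1_{[z]_{n+1}}=\Phi_{x_1}\1_{[Tz]_n}$, so (b) and \eqref{eq:dist} give
\[ \rho\,\nu_\zeta([z]_{n+1})=\big(1+O(r^n)\big)\,\varphi(x)\,\nu_\zeta([Tz]_n). \]
Dividing by the same relation for $\zeta=\oo$ yields $\K(\zeta,z)=\K(\zeta,Tz)$, and we
integrate against $\mu$. The last assertion holds because invariant functions of an
ergodic map are almost everywhere constant.
\end{proof}

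\section{Range of the limit formula and examples}

This section plays no part in the proof above. It shows that Theorem \ref{thm:main}
covers all probability measures whenever the unrestricted statement is true, and that
some restriction is needed otherwise. As in \cite{St}, the extension is called
\emph{symmetric} if the alphabet has an involution $a\mapsto a^\dagger$ with
$\psi(a^\dagger)=\psi(a)^{-1}$ such that, for each admissible $w$, the word
$w^\dagger:=w_n^\dagger\ldots w_1^\dagger$ is admissible and $p_w\ll p_{w^\dagger}$.

\begin{proposition}\label{prop:all}
The limit in \eqref{eq:limit} exists and is finite on fibres for every probability
measure if and only if every $\mu\in\cM(X)$ is dominated. This is the case if the
extension is symmetric.
\end{proposition}

\begin{proof}
One implication is part of the theorem. If some $\mu$ is not dominated, then for some
$g$ there are $\zeta_j$ and $k_j$ with $m^{s_{k_j}}_{\zeta_j}(X_g)\ge4^j$. For
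$\mu':=\sum_{j\ge1}2^{-j}\delta_{\zeta_j}$ we get $\sup_km^{s_k}_{\mu'}(X_g)=\infty$.
If one term of this sequence is infinite, then so are all later ones, since
$\cP(s)m^s_{\mu'}$ grows as $s$ decreases. Thus there is no finite limit.

Now suppose that the extension is symmetric, and let $S_n(g)$ be the sum of $p_w$ over
all $w\in\cW^n$ with $\psi_w=g$. Then $S_n(g)\ll S_n(g^{-1})$. Let $n\ge2$ and
$l=\lfloor n/2\rfloor$. Split each word into two words of length $l$ and at most one
further letter. Using $\sum_ap_a<\infty$ and the Cauchy-Schwarz inequality, we obtain,
uniformly in $g$,
\[ S_n(g)\ll\sum_hS_l(h)^2\ll\sum_hS_l(h)S_l(h^{-1})
\ll\sum_{j=1}^{N_\id}S_{2l+j}(\id)\ll\sum_{j=1}^{2N_\id}\cZ^{n+j}. \]
The third step joins two words by Lemma \ref{lem:connect}, and the fourth is
\eqref{eq:append}. As $S_1$ is bounded too, \eqref{eq:shift} shows that
$m^s_\zeta(X_g)$ is bounded uniformly in $s$, $\zeta$ and $g$.
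\end{proof}

Both examples are random walks $(Y_n)$ on $G=\Z$. Here $\Sigma$ is the full shift over
a set $\cW\subset\Z$, $\psi(a)=a$, and $\varphi(x)=p_{x_1}$ for a probability vector
$(p_a)$. Then $\cL^n\1_{X_0}(x,g)=\PP(Y_n=g)$. By Proposition \ref{prop:measures}, the
function $\eta(g):=\nu_{(x,g)}(X_0)$ is positive and satisfies
\begin{equation}\label{eq:conv}
\eta(0)=1,\qquad\sum_ap_a\,\eta(g-a)=\rho\,\eta(g).
\end{equation}
The conclusions below hold for every choice of $(b_n)$. They also hold for every
sequence $s_k\searrow\rho$, because we may pass to a subsequence as in that
proposition.

\begin{example}\label{ex:1}
Let $\cW=\{-1,1\}$ and $\lambda:=\sqrt{p_1/p_{-1}}>1$. Then
$\rho=2\sqrt{p_1p_{-1}}$, and the solutions of \eqref{eq:conv} are
$(1+\beta g)\lambda^g$. Positivity forces $\beta=0$. By translation,
$\nu_{(x,g)}(X_h)=\lambda^{g-h}$, and conformality then gives
$\nu_{(x,g)}=\lambda^g\nu$. For the probability measure
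$\mu=(\lambda-1)\sum_{g\ge1}\lambda^{-g}\delta_{(\xi,g)}$ we therefore have
$\K(\mu,\cdot)=\infty$. By Fatou's lemma, $m^{s_k}_\mu(A)\to\infty$ for every cylinder
$A$.
\end{example}

\begin{example}\label{ex:2}
Let $\cW=\Z$, and let $p_a$ be proportional to $(1+|a-1|)^{-8}$. The steps have mean
$1$ and a finite sixth moment, so $\PP(Y_n=0)\ll n^{-3}$ and $\PP(|Y_n|\le2n)\to1$. A
single jump back to the origin gives $\PP(Y_{n+1}=0)\gg n^{-8}$, whence $\rho=1$. By
the theorem of Choquet and Deny \cite{CD}, a positive solution of the convolution
equation in \eqref{eq:conv} is a mixture of exponential solutions. As $(p_a)$ has no
exponential moments, $\eta=1$.

Identify probability vectors $\mu$ on $\Z$ with measures on $\{\xi\}\times\Z$, and put
$\Lambda_k(\mu):=m^{s_k}_\mu(X_0)$. Since $s_k>1$, each $\Lambda_k$ is continuous in the
$\ell^1$-norm. If $\mu$ has finite support, then $\Lambda_k(\mu)\to1$. If $\mu_0(g)$ is
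proportional to $(1+|g|)^{-2}$, then $\sum_g\mu_0(g)\PP(Y_n=g)\gg n^{-2}$, while
$\cZ^n\ll n^{-3}$. So $\Lambda_k(\mu)\to\infty$ whenever $\mu\ge\epsilon\mu_0$ for some
$\epsilon>0$. Consequently, for each $j$, the open sets
$\bigcup_{k\ge j}\{\Lambda_k<2\}$ and $\bigcup_{k\ge j}\{\Lambda_k>3\}$ are dense. By
Baire's theorem, there is a probability measure $\mu$ for which $m^{s_k}_\mu(X_0)$ has
no limit in $[0,\infty]$.
\end{example}

\end{document}
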